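\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{frontmatter}
\title{A short proof that $(C_3,C_4,C_6)$-free planar graphs are $(0,6)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $(0,k)$-colorable if deleting some independent set leaves a graph of maximum degree at most $k$.
Dross and Ochem proved that planar graphs with no cycle of length $3$, $4$, or $6$ are $(0,6)$-colorable.
We give a short, self-contained proof of their theorem that needs no discharging rules.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}
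A finite simple graph $G$ is \emph{$(0,k)$-colorable} if it has an independent set $I$ such that $G-I$ has maximum degree at most $k$.
Let $\mathcal C$ be the class of planar graphs with no cycle of length $3$, $4$, or $6$.
The following is known about this class.
\begin{itemize}
\item Choi, Liu, and Oum~\cite{CLO} proved that its members are $(0,45)$-colorable,
and that no constant can take the place of $45$ if one of the three lengths is allowed.
\item Dross and Ochem~\cite{DO} lowered $45$ to $6$.
They also found a graph in $\mathcal C$ with no $(0,3)$-coloring, and proved that $(0,3)$-colorability is NP-complete on $\mathcal C$.
\end{itemize}

This note gives a simpler proof of the upper bound of Dross and Ochem.

\begin{theorem}[Dross and Ochem~\cite{DO}]\label{main}
All graphs in $\mathcal C$ are $(0,6)$-colorable.
\end{theorem}

The proof in~\cite{DO} is the only earlier one that we know of.
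It uses two reductions that replace vertices by gadgets, a recursive recoloring procedure on a hypergraph of special structures,
and five discharging rules that are checked for each kind of vertex and face.
Here these steps are replaced by two estimates of a single quantity $L$.
If $B$ is the set of vertices of degree at least $8$ in a minimal counterexample,
then minimality gives $L\ge 7|B|$, whereas Euler's formula for a triangulation on $B$ gives $L<7|B|$.

Some ingredients are borrowed.
Lemma~\ref{l_dom} is in~\cite{DO} and, with other constants, in~\cite{CLO}; we include its short proof.
In Lemma~\ref{l_lower}, we balance loads by reversing a directed path,
which is a classical device for orientations with degree constraints (a subject going back to Hakimi~\cite{Hak}).
Reducible configurations of unbounded size were used for improper colorings by Havet and Sereni~\cite{HS} and by Borodin et al.~\cite{BIMOR},
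and the closest counterpart of Lemma~\ref{l_lower} is the recoloring procedure of~\cite{DO}, which also moves between vertices of large degree.
Contracting stars centered on a dominating set is a standard way of counting in planar graphs.

Throughout, an independent set $I$ of a graph $H$ is \emph{good} if $H-I$ has maximum degree at most $6$.
An independent set that contains a good set is good.
Hence every $(0,6)$-colorable graph has a good set that is a maximal independent set.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Assume that the theorem fails, and let $G\in\mathcal C$ be a graph with no good set and with as few vertices as possible.
We write $d(v)$ for the degree of $v$ in $G$.
A vertex is \emph{big} if its degree is at least $8$, and \emph{small} otherwise. Let $B$ be the set of big vertices.

If $I$ is a maximal independent set of $G$, then a small vertex outside $I$ has a neighbor in $I$, and so at most six neighbors outside $I$.
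Thus, to show that a maximal independent set is good, we only have to check the big vertices.

\begin{lemma}\label{l_dom}
Each small vertex is adjacent to a big vertex.
\end{lemma}

\begin{proof}
Suppose that a small vertex $x$ has no big neighbor.
Take a good set of $G-x$ and extend it to a maximal independent set $I$ of $G$.
Each big vertex has the same neighbors in $G$ as in $G-x$, so $I$ is good, a contradiction.
\end{proof}

In particular, $B\neq\emptyset$. For each small vertex $x$, fix a big neighbor $c(x)$.
Call $x$ \emph{private} if it has no other big neighbor.
For $v\in B$, let $P(v)$ be the set of private neighbors of $v$.

Let $Q$ be the set of edges with two small ends, at least one of which is private.
An \emph{assignment} chooses a private end of each edge of $Q$, called the \emph{owner} of that edge.
Given an assignment, the \emph{load} of a big vertex $v$ is
\[
\ell(v)=d(v)-|P(v)|+\bigl|\{e\in Q:\text{the owner of $e$ is in $P(v)$}\}\bigr|.
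\]
The sum of the loads does not depend on the assignment, since it equals
\[
L=\sum_{v\in B}\bigl(d(v)-|P(v)|\bigr)+|Q|.
\]

\begin{lemma}\label{l_lower}
$L\ge 7|B|$.
\end{lemma}

\begin{proof}
Suppose that $L<7|B|$. Choose an assignment that minimizes $\sum_{v\in B}\ell(v)^2$, and a big vertex $r$ with $\ell(r)\le 6$.
Define a digraph on $B$ as follows: for each edge $xy$ with two private ends and with owner $y$, draw an arc from $c(x)$ to $c(y)$.
Let $R$ be the set of vertices reachable from $r$, including $r$.

Every $v\in R$ has $\ell(v)\le 7$.
Otherwise, take a directed path from $r$ to $v$ and switch the owners of the corresponding edges.
This raises $\ell(r)$ by one, lowers $\ell(v)$ by one, and changes no other load.
Since $\ell(v)\ge\ell(r)+2$, the sum of squares decreases, contrary to our choice.

Let $P=\bigcup_{v\in R}P(v)$, and let $W$ be the set of vertices of $P$ that own no edge. These sets have two properties.
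\begin{enumerate}
\item[(a)] \emph{Each $v\in R$ has at most seven neighbors outside $W$.}
Indeed, such a neighbor either is not in $P(v)$, or is in $P(v)$ and owns an edge. So there are at most $\ell(v)$ of them.
\item[(b)] \emph{If $x\in W$, then each neighbor $y\neq c(x)$ of $x$ is in $P\setminus W$.}
Indeed, $y$ is small because $x$ is private, so $xy\in Q$. The owner of $xy$ must be $y$.
Hence $y$ is private, $y\notin W$, and there is an arc from $c(x)\in R$ to $c(y)$. Thus $c(y)\in R$ and $y\in P$.
\end{enumerate}

Since $d(r)\ge 8$, property (a) shows that $P\neq\emptyset$.
So $G-P$ has a good set $J$, which we take to be a maximal independent set of $G-P$.
By (b), the set
\[
J\cup\{x\in W: c(x)\notin J\}
\]
is independent. Extend it to a maximal independent set $I$ of $G$.

Consider a big vertex $v\notin I$; it is a vertex of $G-P$ outside $J$.
If $v\notin R$, then $v$ has no neighbor in $P$, so it has at most six neighbors outside $J$.
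If $v\in R$, then all its neighbors in $W$ belong to $I$.
It has at most seven other neighbors by (a), and one of these is in $J$ by the maximality of $J$.
In both cases, $v$ has at most six neighbors outside $I$. Hence $I$ is good, a contradiction.
\end{proof}

We now bound $L$ from above.
The edges $xc(x)$, with $x$ small, form a spanning forest of stars centered at the big vertices.
Contract these stars, keeping parallel edges, to obtain a planar multigraph $M$ on $B$.
Its edges are the uncontracted edges of $G$, and it has no loop because $G$ has no triangle.

An edge of $M$ stands for a path of $G$ between two big vertices, formed by the edge itself and by the edge $xc(x)$ for each of its small ends $x$.
The \emph{length} of the edge is the length of this path, that is, one plus its number of small ends in $G$.
Give \emph{weight} $2$ to the edges of length $1$ or $2$, and weight $1$ to the edges of length $3$.
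Let $w(M)$ be the total weight.

\begin{lemma}\label{l_upper}
$L\le w(M)$.
\end{lemma}

\begin{proof}
There are three kinds of contributions to $L$.
An edge of $G$ between two big vertices contributes $2$, which is its weight.
An edge of $Q$ has length $3$ and contributes $1$, which is again its weight.
Finally, a small vertex with exactly $t\ge 2$ big neighbors contributes $t$.
It is the only small end of $t-1$ edges of length $2$, and these have total weight $2(t-1)\ge t$.
\end{proof}

\begin{lemma}\label{l_three}
In $M$, any two vertices span edges of total weight at most $3$, and any three vertices span edges of total weight at most $7$.
\end{lemma}

\begin{proof}
Consider a cycle of $M$, possibly a pair of parallel edges, and let $s$ be the sum of the lengths of its edges.
Replacing each edge by its path gives a closed walk of length $s$ in $G$.
As the stars are disjoint, this walk repeats a vertex only when two consecutive edges of the cycle share a small end $x$, and then it runs through $x,c(x),x$.
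Cutting out these detours leaves a cycle of $G$ whose length is at most $s$ and has the parity of $s$.
Since $G\in\mathcal C$, we obtain
\begin{equation}\label{e_cycle}
s\ge 5\qquad\text{and}\qquad s\neq 6.
\end{equation}

By~\eqref{e_cycle}, any two parallel edges have lengths $2$ and $3$.
So a pair of vertices spans weight at most $3$, with equality only if it is joined by an edge of length $2$ and an edge of length $3$.

Suppose that three vertices span weight at least $8$.
Then two of the three pairs span weight $3$, and the third spans weight at least $2$, so it is joined by an edge of length $1$ or $2$.
We can therefore choose a triangle of $M$ whose edges have lengths $2,3,1$ or $2,2,2$. This contradicts~\eqref{e_cycle}.
\end{proof}

Lemmas~\ref{l_lower} and~\ref{l_upper} give $w(M)\ge 7|B|\ge 7$, so $|B|\ge 3$ by Lemma~\ref{l_three}.
Add edges to the simple graph underlying $M$ to obtain a plane triangulation on $B$.
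By Euler's formula it has $2|B|-4$ faces, and each of its edges lies on two faces.
Applying Lemma~\ref{l_three} to the three vertices of each face and summing, we get
\[
2\,w(M)\le 7\,(2|B|-4).
\]
Thus $w(M)\le 7|B|-14$, and this contradiction proves Theorem~\ref{main}.\qed

\medskip
The same argument shows that planar graphs of girth at least $7$ are $(0,4)$-colorable, a result of Borodin and Kostochka~\cite{BK}.
Define good sets with $4$ in place of $6$, and call a vertex big if its degree is at least $6$.
Lowering the constants $6,7,8$ to $4,5,6$ in the proofs of Lemmas~\ref{l_dom} and~\ref{l_lower}, we get $w(M)\ge L\ge 5|B|$.
Now~\eqref{e_cycle} becomes $s\ge 7$, so $M$ is simple and each of its triangles has an edge of length $3$.
Hence $|B|\ge 3$ and any three vertices span weight at most $5$, which gives the contradiction $w(M)\le 5|B|-10$.

\end{document}
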